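\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bfe}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
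\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Supp}{supp}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1.}\par\nobreak\smallskip\nobreak}

\title{Sharp exponents for space--time localized nonuniqueness\\ in the inhomogeneous Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which smooth fields are limits in $C_tL^p\times C_tH^s$ of weak solutions of the three-dimensional inhomogeneous Navier--Stokes equations that have positive density and equal a given smooth solution outside a compact subset of a cylinder. X.~Li proved that every pair with the right mass and first moment is such a limit when $s<3/2$ and $p$ is very close to one. We show that this holds if and only if $p<6/(3+2s)$. From this exponent up to a second one, $p_2(s)$, the only further constraints are the continuity equation and the balance of angular momentum. From $p_2(s)$ on, the given solution is the only smooth limit. Here $p_2(s)=3/(2s)$ for $s<1$ and $p_2(s)=1/s+1/3$ for $s\ge1$. For $s\ge1$ we also prove that $p_2(s)$ is the exact threshold for uniqueness, with uniqueness at the endpoint and without any energy inequality.

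The construction cancels the stress by heavy particles that run around small circles. The particles are created by a cascade that solves the continuity equation exactly.
\end{abstract}

\tableofcontents

\section{Introduction}

Among incompressible viscous flows that obey the energy inequality and have density bounded above and away from zero, a smooth flow is determined by its initial data \cite{Lions96,CSV24}. Li~\cite{Li26} showed that distributional solutions with unbounded density are far more flexible. They can leave a smooth solution inside any space--time cylinder and follow almost arbitrary fields there, with velocity in $C_tH^s$ for any $s<3/2$. The density in that theorem lies in $C_tL^p$ for $p$ below an explicit exponent, which is smaller than $1+10^{-33}$. We find the optimal exponent and describe what happens beyond it.

The equations, posed on $\TT^3=\RR^3/\ZZ^3$, are
\begin{equation}\label{eq:INS}
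\left\{
\begin{aligned}
\partial_t\rho+\D(\rho u)&=0,\\
\partial_t(\rho u)+\D(\rho u\otimes u)+\nabla\Pi-\Delta u&=0,\\
\D u&=0.
\end{aligned}
\right.
\end{equation}
We keep the notion of solution used in \cite{Li26}.

\begin{defin}[Weak solutions]\label{def:weak}
Let $s>0$ and $1<p<\infty$. A weak solution is a distributional solution $(\rho,u,\Pi)$ of \eqref{eq:INS} on $(0,1)\times\TT^3$ such that
\begin{equation}\label{eq:class}
\rho\in C_tL^p,\qquad \operatorname{ess\,inf}\rho>0,\qquad u\in C_tH^s,\qquad \rho u,\ \rho u\otimes u\in C_tL^1 .
\end{equation}
\end{defin}

\subsection{Main results}

Fix a smooth solution $(\bar\rho,\bar u,\bar\Pi)$ on $[0,1]\times\TT^3$ with $\bar\rho>0$, and an open cylinder $Q=J\times B$. Here $J\Subset(0,1)$, and $B$ is a ball of radius less than $1/4$, regarded as a Euclidean ball centered at the origin. A \emph{target} is a smooth pair $(\rho_*,u_*)$ with $\rho_*>0$ and $\D u_*=0$ which equals $(\bar\rho,\bar u)$ outside a compact subset of $Q$. We say that $(\rho,u)$ is \emph{$\eps$-close} to a pair $(\rho_*,u_*)$ if
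\[
\|\rho-\rho_*\|_{C_tL^p}+\|u-u_*\|_{C_tH^s}\le\eps,\qquad \rho\ge\rho_*-\eps\quad\text{almost everywhere}.
\]
A target is \emph{attainable} if for every $\eps>0$ some weak solution is $\eps$-close to it and equals $(\bar\rho,\bar u,\bar\Pi)$ outside a compact subset of $Q$. We consider the following conditions, each for all $t$:
\begin{gather}
\int_B(\rho_*-\bar\rho)\dd x=0,\qquad \int_Bx\,(\rho_*-\bar\rho)\dd x=0,\label{eq:cond1}\\
\partial_t\rho_*+\D(\rho_*u_*)=0,\qquad \int_Bx\times(\rho_*u_*-\bar\rho\bar u)\dd x=0.\label{eq:cond2}
\end{gather}
Set
\[
p_1(s)=\frac6{3+2s},\qquad
p_2(s)=\begin{cases}\dfrac3{2s},&0<s<1,\\[8pt] \dfrac1s+\dfrac13,&s\ge1.\end{cases}
\]
Then $1<p_1(s)<p_2(s)\le3/(2s)$ for $s<3/2$. For $s\ge3/2$ both exponents are at most one.

\begin{theo}[Sharp localized approximation]\label{thm:main}
Let $s>0$, $1<p<\infty$, and let $(\rho_*,u_*)$ be a target.
\begin{enumerate}[label=\textup{(\roman*)}]
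\item If $p<p_1(s)$, it is attainable if and only if \eqref{eq:cond1} holds.
\item If $p_1(s)\le p<p_2(s)$, it is attainable if and only if \eqref{eq:cond1} and \eqref{eq:cond2} hold.
\item If $p\ge p_2(s)$, it is attainable if and only if it equals $(\bar\rho,\bar u)$.
\end{enumerate}
The approximating solutions can be chosen with $\Pi\in C_tL^1$.
\end{theo}

For small nonzero $\psi\in C_c^\infty(Q)$, the target $(\bar\rho+\Delta\psi,\bar u)$ satisfies \eqref{eq:cond1} and violates \eqref{eq:cond2}. Hence the conclusion of \cite[Theorem~1.1]{Li26} holds exactly for $p<6/(3+2s)$. For $s\ge1$, part (iii) comes from a stronger statement.

\begin{theo}[Uniqueness]\label{thm:unique}
Let $s\ge1$, $1<p<\infty$ and $p\ge p_2(s)$. Every weak solution with $(\rho,u)(0)=(\bar\rho,\bar u)(0)$ satisfies $(\rho,u)=(\bar\rho,\bar u)$.
\end{theo}

\begin{cor}[Localized nonuniqueness]\label{cor:nonunique}
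Let $0<s<3/2$ and $1<p<p_2(s)$. There is a sequence of distinct weak solutions that equal $(\bar\rho,\bar u,\bar\Pi)$ outside compact subsets of $Q$ and converge to $(\bar\rho,\bar u)$ in $C_tL^p\times C_tH^s$. Consequently, for $1\le s<3/2$, a smooth solution with positive density is unique in the class \eqref{eq:class} if and only if $p\ge1/s+1/3$.
\end{cor}

\begin{remark}[The range $s<1$]
The exponent $p_2$ drops from $3/2$ to $4/3$ at $s=1$. For $s<1$, part \textup{(iii)} is a statement about approximation only. Uniqueness fails for small $s$ even with $\rho\equiv1$ \cite{BV19}, and we do not determine the uniqueness threshold for $s<1$.
\end{remark}

\subsection{Main ideas of the proof}

\subsubsection*{Heavy particles}

As in \cite{Li26}, defects are cancelled by concentrated lumps of density in fast motion. A cube of side $r$ and mass $M$ moving at speed $v$ costs
\[
Mr^{3/p-3}\quad\text{in }L^p,\qquad vr^{3/2-s}\quad\text{in }H^s .
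\]
As $v\to\infty$, both costs can tend to zero with the momentum $Mv$ fixed when $p<6/(3+2s)$, and with the flux $Mv^2$ fixed when $p<3/(2s)$. We let the particles run around small circles. Their centripetal forces approximate the divergence of the stress, and each particle has to be created only once.

\subsubsection*{Exact transfer of mass}

Our approximate solutions have no defect in the continuity equation. To move mass from one cube to another, we cut it into $\lambda^3$ pieces, compress them, carry them across and expand them. Compression and expansion are transfers of the next level, and $\lambda^\kappa$ of them run at once. The kinetic energy changes by a factor of about $\lambda^{1-\kappa}$ per level, so we need $\kappa>1$. For $s<1$ we take $\kappa$ near $3$, which puts no restriction on $p$. For $s\ge1$ we take $\kappa$ near $1$, which gives $p<1/s+1/3$. Each trip is repeated backwards without its load. This restores the surrounding fluid, so the transfer works in any background.

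\subsubsection*{Compact support}

A compactly supported stress exists only if linear and angular momentum are exactly balanced. A small movable weight and a small vortex restore the balance. Building them causes a smaller imbalance, which is corrected by a copy of half the size, and so on.

\subsubsection*{Uniqueness}

Consider the mass whose distance from its position under the DiPerna--Lions flow is about $L$. Any cube of side $L$ contains at most $CL^3$ of it. One H\"older inequality combines this fact with the $L^p$, $H^s$ and kinetic energy bounds. It shows that the amount of mass crossing the scale $L$ tends to zero with $L$.

\subsection{Related work}

The problem, the use of moving density bumps against the stress, and the role of \eqref{eq:cond1} are due to Li~\cite{Li26}. Convex integration for the continuity equation with Sobolev velocity began in \cite{MSz18}, and moving bumps appear in \cite{MS20,BCDL21}. For the momentum conditions on compactly supported stresses see Isett and Oh~\cite{IO16}. Our decomposition of the stress is a variant of the geometric lemma used in \cite{DS17}.

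Section~\ref{sec:transfer} is modeled on the construction of Bru\`e, Colombo and Kumar~\cite{BCK24} for the linear continuity equation. The insertion of rescaled copies of a flow into itself, and the asynchronous motion of cubes, are their ideas. We add the return trips and a pairing of the cubes that controls the force.

For $u\in W^{1,q}$ in three dimensions, nonnegative solutions of the continuity equation in $L^p$ are unique when $1/q+2/(3p)<1$ \cite{BCDL21}, and this is sharp \cite{BCK24}. Colombo and Sorella~\cite{CS26} and Huysmans~\cite{Huy26} included signed solutions and the endpoint. By Sobolev embedding their results cover $u\in H^s$ for $p\ge4/(2s+1)$. They contain the case $s=1$ of Proposition~\ref{prop:lagrangian}. For $1<s<3/2$ our exponent is strictly smaller, because we also use the kinetic energy. Comparing the curves of the superposition principle with the regular flow is the strategy of \cite{CC21,BCDL21}. The last step of Theorem~\ref{thm:unique} is a relative energy argument as in \cite{CSV24}, justified by time increments in the spirit of Simon~\cite{Sim90}.

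\subsection{Organization of the paper}

Section~\ref{sec:iteration} reduces Theorem~\ref{thm:main} and its corollary to two propositions and Theorem~\ref{thm:unique}. Section~\ref{sec:tools} sets up Lagrangian coordinates. Sections~\ref{sec:transfer} and~\ref{sec:devices} construct the building blocks. The two propositions are proved in Sections~\ref{sec:step} and~\ref{sec:initial}. Section~\ref{sec:unique} proves Theorem~\ref{thm:unique} and is independent of the others.

\subsection{Notation}

We write $C_tX$ for the space of continuous $X$-valued functions of time, with the supremum norm. A bound on a spatial norm is meant at every time. Our conventions are $(\nabla v)_{ij}=\partial_jv_i$ and $(\D S)_i=\sum_j\partial_jS_{ij}$. The open cube with center $y$ and side $r$, in the orthonormal frame in use, is $D(y,r)$. A \emph{rigid field} has the form $e+e'\times x$ with $e,e'\in\RR^3$. Cylinders are products of an open interval and an open ball.

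\section{The iteration and proof of the main results}\label{sec:iteration}

\subsection{The approximate system}

A pair $(\rho,u)$ is \emph{regular} on an open subset $G$ of space--time if $\rho$, $u$, $\partial_tu$ and all their spatial derivatives are continuous on $G$. It is \emph{almost regular} if it is regular on an open set $G$ all of whose time slices have full measure.

\begin{defin}[Approximate solutions]
An approximate solution is a quadruple $(\rho,u,\Pi,T)$ such that $(\rho,u)$ is almost regular and satisfies \eqref{eq:class}, $\Pi,T\in C_tL^1$, $T$ is symmetric, and
\begin{equation}\label{eq:approx}
\partial_t\rho+\D(\rho u)=0,\qquad
\partial_t(\rho u)+\D(\rho u\otimes u)+\nabla\Pi-\Delta u=\D T,\qquad \D u=0.
\end{equation}
\end{defin}

Suppose that two pairs $(\rho,u)$ and $(\rho^+,u^+)$ solve the continuity equation and agree outside a compact subset of $Q$. The \emph{force} $f$ and the \emph{moments} $(\xi,\zeta)$ of this perturbation are
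\begin{gather*}
f=\partial_t(\rho^+u^+-\rho u)+\D(\rho^+u^+\otimes u^+-\rho u\otimes u),\\
\xi(t)=\int x\,(\rho^+-\rho)\dd x,\qquad \zeta(t)=\int x\times(\rho^+u^+-\rho u)\dd x .
\end{gather*}
Testing with affine functions gives
\begin{equation}\label{eq:moments}
\int(\rho^+-\rho)=0,\qquad \xi'=\int(\rho^+u^+-\rho u),\qquad
\langle f,e+e'\times x\rangle=e\cdot\xi''+e'\cdot\zeta' .
\end{equation}
Thus the moments vanish if and only if $f$ annihilates rigid fields.

\subsection{Parameters}

In Sections~\ref{sec:tools}--\ref{sec:initial} we assume $0<s<3/2$ and $1<p<p_2(s)$. Choose a rational $\kappa\in(1,3)$ and numbers $\beta>1$, $\alpha\in(0,1)$ with
\begin{equation}\label{eq:exponents}
4-\kappa<\beta\min\{2,3-2s\},\qquad \beta(3p-3)<3p-\kappa,\qquad \alpha>\max\{2-\kappa,1-2s\}.
\end{equation}
If $s<1$, take $\kappa$ close to $3$ and then $\beta$ close to $1$. If $s\ge1$, the inequality $p<1/s+1/3$ is equivalent to $\frac3{3-2s}<\frac{3p-1}{3p-3}$. Take $\beta$ between these two numbers and then $\kappa$ close to $1$.

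Let $\lambda\ge10^6$ be a power of two such that $K=\lambda^\kappa$ is also a power of two, and put
\[
\nu=\lambda^3/K,\qquad \Theta=(3\nu+2)/\lambda\le5\lambda^{2-\kappa}.
\]
By \eqref{eq:exponents} we can fix $\lambda$ so large that $\lambda^{\beta-1}\ge10^3$ and each of the numbers
\begin{equation}\label{eq:ratios}
K\lambda^{\beta(3p-3)-3p},\quad K\Theta^2\lambda^{-\beta(3-2s)},\quad K\Theta\lambda^{-2\beta},\quad
K\Theta^2\lambda^{-2\beta},\quad K\Theta\lambda^{-3},\quad K\Theta^2\lambda^{-2-\alpha}
\end{equation}
is at most $1/2$.

\subsection{The iteration}

\begin{prop}[Initial approximate solution]\label{prop:initial}
Let $1<p<p_2(s)$ and let $(\rho_*,u_*)$ be a target satisfying \eqref{eq:cond1}. Assume that $p<p_1(s)$ or that \eqref{eq:cond2} holds. For every $\eps>0$ there is an approximate solution which is $\eps$-close to $(\rho_*,u_*)$ and equals $(\bar\rho,\bar u,\bar\Pi,0)$ outside a compact subset of $Q$.
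\end{prop}

\begin{prop}[One step]\label{prop:step}
Let $1<p<p_2(s)$, let $Q'\subset Q$ be a cylinder, and let $(\rho,u,\Pi,T)$ be an approximate solution with $\Supp T\Subset Q'$. For every $\eps>0$ there is an approximate solution $(\rho^+,u^+,\Pi^+,T^+)$ which is $\eps$-close to it, agrees with it outside a compact subset of $Q'$, and satisfies $\|T^+\|_{C_tL^1}\le\eps$ and
\begin{equation}\label{eq:step}
\bigl\|(\rho^+u^+-\rho u,\ \rho^+u^+\otimes u^+-\rho u\otimes u,\ \Pi^+-\Pi)\bigr\|_{C_tL^1}\le C_0\|T\|_{C_tL^1}+\eps .
\end{equation}
Here and below $C_0$ denotes an absolute constant.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We first prove sufficiency in (i) and (ii). Let $0<\eps<\min\rho_*$. Proposition~\ref{prop:initial} with $\eps/2$ gives $(\rho_0,u_0,\Pi_0,T_0)$, equal to $(\bar\rho,\bar u,\bar\Pi,0)$ outside a compact subset of a cylinder $Q'\Subset Q$. Apply Proposition~\ref{prop:step} repeatedly in $Q'$, with $2^{-n-1}\eps$ at the $n$th step. Then $(\rho_n,u_n)$ converges in $C_tL^p\times C_tH^s$ to a pair $(\rho,u)$ that is $\eps$-close to the target. Since $\sum_n\|T_n\|_{C_tL^1}<\infty$, \eqref{eq:step} shows that $\rho_nu_n$, $\rho_nu_n\otimes u_n$ and $\Pi_n$ converge in $C_tL^1$. At each time, convergence in measure identifies the first two limits as $\rho u$ and $\rho u\otimes u$. The limit of \eqref{eq:approx} is \eqref{eq:INS}, and nothing has changed outside $\overline{Q'}$.

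Conversely, let a weak solution equal $(\bar\rho,\bar u,\bar\Pi)$ outside a compact subset of $Q$. Its force relative to $(\bar\rho,\bar u)$ is $\Delta(u-\bar u)-\nabla(\Pi-\bar\Pi)$, which annihilates rigid fields. By \eqref{eq:moments}, the solution satisfies \eqref{eq:cond1} and \eqref{eq:cond2}. Condition \eqref{eq:cond1} always passes to the limit. For $s<3/2$ we have $H^s\subset L^{6/(3-2s)}$. Hence $(\rho,u)\mapsto\rho u$ is continuous from $L^p\times H^s$ to $L^1$ when $p\ge p_1(s)$, and then \eqref{eq:cond2} also passes to the limit.

Part (iii) for $s\ge1$ follows from Theorem~\ref{thm:unique}. If $s<1$ and $p\ge3/(2s)$, the map $(\rho,u)\mapsto\rho u\otimes u$ is continuous into $L^1$ as well. An attainable target then satisfies the momentum equation against divergence-free test fields, so it is a smooth solution for a suitable pressure. Theorem~\ref{thm:unique}, with $s=1$ and $p=2$, shows that it equals $(\bar\rho,\bar u)$.
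\end{proof}

\subsection{Proof of Corollary~\ref{cor:nonunique}}

\begin{proof}
Let $F=\bar\rho$ if $\nabla\bar\rho\not\equiv0$ in $Q$, and $F=x_1$ otherwise. Choose $\psi_1,\dots,\psi_4\in C_c^\infty(B)$ with disjoint supports such that the fields $w_i=\nabla F\times\nabla\psi_i$ are nonzero at all times of a subinterval of $J$. They satisfy $\D w_i=\D(\bar\rho w_i)=0$ there. The $3\times4$ matrix with columns $\int x\times\bar\rho w_i$ has constant rank on a smaller interval. Its kernel therefore contains a smooth, compactly supported function $c(t)\not\equiv0$. Put $w=\sum_ic_iw_i$. The targets $(\bar\rho,\bar u+2^{-j}w)$ satisfy \eqref{eq:cond1} and \eqref{eq:cond2}. Apply Theorem~\ref{thm:main} to them with $\eps=2^{-j-2}\|w\|_{C_tH^s}$. The resulting solutions are distinct and converge as claimed. The last assertion follows with Theorem~\ref{thm:unique}.
\end{proof}

\section{Preliminaries}\label{sec:tools}

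\subsection{A compactly supported antidivergence}

Forces are measured in the space $\cY$, the closure of $L^1(\TT^3;\RR^3)$ in the dual of $C^\alpha$. Its elements are determined by their action on smooth fields. We have $\|F\|_\cY\le\|F\|_{L^1}$, and
\begin{equation}\label{eq:meanzero}
\|F\|_\cY\le(\diam\Supp F)^\alpha\|F\|_{L^1}\qquad\text{if }\int F=0 .
\end{equation}

\begin{lem}[Symmetric antidivergence]\label{lem:antidiv}
Let $Q_1\Subset Q_2\subset Q$ be cylinders. If $f\in C_t\cY$ is supported in $Q_1$ and annihilates rigid fields, then $f=\D S$ for a symmetric $S\in C_tL^1$ supported in $\overline{Q_2}$, with $\|S\|_{C_tL^1}\le C(Q_1,Q_2)\|f\|_{C_t\cY}$.
\end{lem}

\begin{proof}
Let $B_2$ be the base of $Q_2$ and $q=3/(1-\alpha)$. By Korn's inequality, the distance in $W^{1,q}(B_2)$ from $\varphi$ to the rigid fields is at most $C\|\nabla\varphi+\nabla\varphi^T\|_{L^q(B_2)}$. Since $W^{1,q}\subset C^\alpha$,
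\[
|\langle f(t),\varphi\rangle|\le C\|f(t)\|_\cY\|\nabla\varphi+\nabla\varphi^T\|_{L^q(B_2)} .
\]
The Hahn--Banach theorem gives a symmetric field in $L^{q'}(B_2)$, of norm at most $C\|f(t)\|_\cY$, whose extension by zero has divergence $f(t)$. To obtain continuity in time, approximate $f$ within half of its norm by a piecewise linear interpolant, solve at the nodes, and interpolate. Repeat with the remainder and sum the geometric series. Finally multiply by a time cutoff.
\end{proof}

\subsection{Motions and charts}

All perturbations are built in coordinates that move with the current velocity. Put $\|W\|_\cV=\|W\|_{H^s}+\|\nabla W\|_{L^1}$.

\begin{defin}[Motions]
A motion is an almost regular pair $(\sigma,W)$ on $\RR\times\TT^3$ such that $0\le\sigma\in C_tL^p$, $W\in C_t\cV$ vanishes for large $|t|$, $\sigma W$ and $\sigma W\otimes W$ belong to $C_tL^1$, and
\[
\D W=0,\qquad \partial_t\sigma+\D(\sigma W)=0,\qquad g:=\partial_t(\sigma W)+\D(\sigma W\otimes W)\in C_t\cY .
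\]
We write $\cP(t)=\int\sigma|W|$ and $\cE(t)=\int\sigma|W|^2$.
\end{defin}

The reverse $(\sigma(-t),-W(-t))$ of a motion is a motion. Motions can be performed one after another if each starts from the final density of the preceding one. Motions that alter the same density in disjoint regions can be performed simultaneously. In both cases the fields $W$ and $g$ add.

Let $(\rho,u)$ be the density and velocity of an approximate solution, regular on $G$. A \emph{chart} consists of an open interval $I$, an open cube $U$, and smooth volume-preserving embeddings $X_t$, defined for $(t,y)$ near $\overline{I\times U}$, such that
\[
\partial_tX=u(t,X),\qquad |\nabla X-\Id|\le c_0,\qquad
\{(t,X_t(y)):t\in I,\ y\in U\}\Subset G\cap Q .
\]
The last set is the \emph{tube} of the chart. The absolute constant $c_0\le1/100$ is fixed in Section~\ref{sec:step}. All spatial derivatives of $X$, $\partial_tX$ and $\partial_t^2X$ are continuous. The function $\sigma_0(y)=\rho(t,X_t(y))$ is smooth, positive and independent of $t$, and we extend it to such a function on $\TT^3$.

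A motion is \emph{closed} in the chart if it equals $(\sigma_0,0)$ outside a compact subset of $I\times U$. Its \emph{size} is $\|\sigma-\sigma_0\|_{C_tL^p}+\|W\|_{C_t\cV}$. It defines a perturbation of $(\rho,u)$ in the tube by
\begin{equation}\label{eq:push}
\rho^+\circ X=\sigma,\qquad w\circ X=\nabla X\,W,\qquad u^+=u+w .
\end{equation}
The force and the moments of a closed motion are those of this perturbation.

\begin{lem}[Change of variables]\label{lem:change}
The pair $(\rho^+,u^+)$ is almost regular, solves the continuity equation, and has the continuity properties in \eqref{eq:class}. Moreover $\D w=0$, $w\in C_t\cV$, $\|w\|_\cV\le C\|W\|_\cV$, $f\in C_t\cY$, and
\begin{equation}\label{eq:force}
\langle f,\varphi\rangle=\langle g,\nabla X^T\varphi(X)\rangle
+\int\bigl[(\sigma-\sigma_0)\partial_t^2X+2\sigma\,\partial_t\nabla X\,W+\sigma\nabla^2X[W,W]\bigr]\cdot\varphi(X)\dd y .
\end{equation}
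The same holds for an arbitrary motion if $X$ is the flow of a smooth divergence-free field $u$ on $\TT^3$ and $\rho,\sigma_0$ are replaced by zero. Constants depend on $X$.
\end{lem}

\begin{proof}
The maps $W\mapsto(\nabla X_tW)\circ X_t^{-1}$ preserve zero divergence. They are uniformly bounded on $L^2$, $H^2$, $W^{1,1}$ and $\cY$, hence also on $\cV$. They are strongly continuous in $t$, by density of smooth fields. Composition with $X_t^{-1}$ is a strongly continuous family of isometries of $L^1$ and $L^p$.

Let $\mathcal D=\partial_t+W\cdot\nabla$. For a test function $\varphi$ and $\psi=\varphi\circ X$ we have $(\partial_t\varphi+u^+\cdot\nabla\varphi)\circ X=\mathcal D\psi$. This gives the continuity equation. For vector-valued $\varphi$, the action of $\partial_t(\rho^+u^+)+\D(\rho^+u^+\otimes u^+)$ on $\varphi$ is
\[
-\iint\sigma\,(\partial_tX+\nabla X\,W)\cdot\mathcal D\psi .
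\]
Test the continuity equation for $\sigma$ with $\partial_tX\cdot\psi$, and the definition of $g$ with $\nabla X^T\psi$. This gives \eqref{eq:force} with $\sigma_0$ omitted. It remains to subtract the same identity for $(\sigma_0,0)$.
\end{proof}

For a closed motion, \eqref{eq:push} and \eqref{eq:force} give
\begin{equation}\label{eq:crude}
\begin{aligned}
\|\rho^+u^+-\rho u\|_{L^1}&\le C(\|\sigma-\sigma_0\|_{L^1}+\cP),\\
\|\rho^+u^+\otimes u^+-\rho u\otimes u\|_{L^1}&\le C(\|\sigma-\sigma_0\|_{L^1}+\cP)+2\cE,\\
\|f\|_\cY&\le C(\|\sigma-\sigma_0\|_{L^1}+\cP+\cE+\|g\|_\cY).
\end{aligned}
\end{equation}

\subsection{Moving cubes}

Fix an even $\chi_*\in C_c^\infty(D(0,2))$ equal to one on $D(0,1)$. For a $C^2$ path $z$ and small $r>0$, put
\[
W_r[z](t,y)=\tfrac12\curl_y\Bigl[\chi_*\Bigl(\frac{y-z(t)}r\Bigr)\,\dot z(t)\times(y-z(t))\Bigr].
\]
This field is divergence-free, is supported in $D(z,2r)$, and equals $\dot z$ on $D(z,r)$. It satisfies
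\begin{equation}\label{eq:block}
|\nabla^jW_r[z]|\le C_j|\dot z|r^{-j},\qquad |\partial_tW_r[z]|\le C(|\ddot z|+|\dot z|^2/r),\qquad
\|W_r[z]\|_\cV\le C|\dot z|r^{3/2-s}.
\end{equation}
The last bound uses interpolation between $L^2$ and $H^2$.

\section{Transfer of mass}\label{sec:transfer}

\subsection{Setting and statement}

Let $A,A'$ be cubes with parallel edges and sides at least $r$. Assume that their closed convex hull $\Omega$ has diameter at most $L\le1/4$. Let $I$ be a compact interval of length $\tau$, and put $v=L/\tau$. Let $\sigma^0\in L^p$ be nonnegative and smooth outside a closed null set. The \emph{cargo} is a function $h$, smooth on $\overline A$ and zero elsewhere, with
\[
0\le h\le\sigma^0\le\bar\sigma\quad\text{a.e.\ on }\Omega,\qquad |A|\sup_A\bigl(h+|A|^{1/3}|\nabla h|\bigr)\le M ,
\]
where $\bar\sigma$ and $M$ are constants. Let $h'$ be the image of the measure $h\dd y$ under the map $y\mapsto ay+y_0$, $a>0$, that sends $A$ onto $A'$.

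\begin{prop}[Transfer]\label{prop:transfer}
There is a motion with $\Supp W\subset I\times\Omega$ such that $\sigma=\sigma^0$ before $I$ and outside $\Omega$, and $\sigma=\sigma^0-h+h'$ after $I$. On $\Omega$ we have $\sigma=b+\mu$, where $b$ lies between the essential infimum and supremum of $\sigma^0-h$ on $\Omega$, $\mu\ge0$, and $\int\mu=\int h$. Moreover
\begin{equation}\label{eq:transfer}
\begin{gathered}
\|\mu\|_{L^p}\le CMr^{3/p-3},\qquad \|W\|_\cV\le Cvr^{3/2-s},\\
\cP\le C(M+\bar\sigma r^3)v,\qquad \cE\le C(M+\bar\sigma r^3)v^2,\qquad \|g\|_\cY\le C(M/L+\bar\sigma r^2)v^2,
\end{gathered}
\end{equation}
where $C$ depends only on the fixed parameters. If $A$ and $A'$ have the same center $y_A$, then at all times
\begin{equation}\label{eq:barycenter}
\Bigl|\int(y-y_A)\mu\dd y\Bigr|\le L|A|\bigl(\lambda^{-1}\sup h+\osc_Ah\bigr).
\end{equation}
\end{prop}

The rest of this section proves the proposition.

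\subsection{The construction}

Set
\[
L_j=\lambda^{-j}L,\quad r_j=\lambda^{-\beta j}r,\quad \tau_j=(3\nu+2)^{-j}\tau,\quad v_j=L_j/\tau_j=\Theta^jv,\quad M_j=\lambda^{-3j}M .
\]
A \emph{task of level $j$} consists of a closed time interval of length $\tau_j$ and two parallel cubes $E\to E'$ with sides at least $r_j$, whose closed convex hull has diameter at most $L_j$. Its purpose is to replace the cargo in $E$ by its rescaled image in $E'$. The task of level zero is $A\to A'$ on $I$. We resolve each task of level $j$ into smooth flights and tasks of level $j+1$. Write $\varrho=r_{j+1}$.

\proofstep{Step 1: Stations}
Cut $E$ and $E'$ into $\lambda^3$ congruent cubes $E_i$ and $E_i'$, indexed alike. Let $-i$ be the index of the cube opposite to $i$ with respect to the center. These cubes have sides at least $r_j/\lambda\ge10^3\varrho$.

Let $a,a'$ be the first coordinates of the centers of $E,E'$. One of the sets $a'+80\varrho\ZZ$ and $a'+80\varrho(\ZZ+\frac12)$ has distance at least $20\varrho$ from $a+80\varrho\ZZ$. Obtain $y_i'$ from the center of $E_i'$ by rounding its first coordinate to that set. Obtain $y_i$ from the center of $E_i$ by rounding to $a+80\varrho\ZZ$. Put $y_i''=y_i'\pm5\varrho\bfe_1$. We choose ties and signs so that $y_{\pm i}$ are symmetric about the center of $E$, and $y'_{\pm i}$ and $y''_{\pm i}$ about the center of $E'$. The closed cubes of side $4\varrho$ around these $3\lambda^3$ \emph{stations} are pairwise disjoint.

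\proofstep{Step 2: Paths}
Join $y_i$ to $y_i''$ by a segment. Wherever it crosses the cube of side $4\varrho$ around another station, replace the crossing by a polygonal path with at most ten edges on the boundary of that cube. The cubes $D(y_i,800\varrho)$ and $D(y_i'',800\varrho)$ lie in $E$ and $E'$. Hence, for every point $z$ of the path, $D(z,2\varrho)$ lies in the interior of the hull. It also misses the cubes of side $\varrho$ around all stations other than $y_i$ and $y_i''$. The path has at most $C$ edges, each of length at most $L_j$.

\proofstep{Step 3: Schedule}
Split the indices into $\nu$ groups of $K$, each invariant under $i\mapsto-i$. Divide the time interval into $3\nu+2$ slots of length $\tau_{j+1}$, and use them as follows.
\begin{enumerate}[label=(\alph*)]
\item In $\nu$ slots, one for each group, perform the tasks $E_i\to D(y_i,\varrho)$.
\item In one slot, carry the cubes $D(y_i,\varrho)$ along their paths $z_i$ by the fields $W_\varrho[z_i]$. They move one at a time, with $i$ and $-i$ consecutive. The paths are parametrized smoothly, resting at each vertex, with $|\dot z_i|\le Cv_j$ and $|\ddot z_i|\le Cv_j^2/L_j$.
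\item In $\nu$ slots, perform the tasks $D(y_i'',\varrho)\to D(y_i',\varrho)$.
\item In one slot, run the velocity field of (b) in reverse.
\item In $\nu$ slots, perform the tasks $D(y_i',\varrho)\to E_i'$.
\end{enumerate}
We call (b) and (d) the \emph{flights of level $j$}. The hull of each new task lies in $\overline{E_i}$ or $\overline{E_i'}$, so it is indeed a task of level $j+1$. The new tasks with indices $\pm i$ are simultaneous and are images of each other under a point reflection. We make the choices of Steps 1--3 for one of them and reflect these choices for the other.

\proofstep{Step 4: Consequences}
Tasks of level $j$ run in batches of $K^j$ with a common time interval. The hulls in a batch have disjoint interiors, and these interiors contain no other cargo. This follows by induction, because piece $i$ lies in $\overline{E_i}$ before its flight and in $\overline{E_i'}$ afterwards. By Step 2, a flight (b) translates its own piece and touches no other cargo, and a flight (d) touches no cargo at all. Together, (a)--(e) move the cargo as the task requires.

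The cargo of a task of level $j$ is a rescaled copy of $h$ on one of the $\lambda^{3j}$ congruent subcubes of $A$. Its mass is at most $M_j$, and its density in $E$ or $E'$ is at most $M_jr_j^{-3}$.

\subsection{The estimates}

Let $W_j$ be the sum of the fields of all flights of level $j$. The $W_j$ are smooth and have disjoint supports in time. At each time $W_j$ consists of at most $K^j$ disjointly supported blocks. By \eqref{eq:block} and interpolation,
\[
\|W_j\|_{H^s}^2\le CK^jv_j^2r_j^{3-2s},\qquad \|\nabla W_j\|_{L^1}\le CK^jv_jr_j^2 .
\]
By \eqref{eq:ratios}, $W=\sum_jW_j$ converges in $C_t\cV$ and satisfies the stated bound.

\proofstep{Step 1: The density}
Let $W^n=\sum_{j<n}W_j$, and let $b^n$ be $\sigma^0-h$ transported by the flow of $W^n$. Since (d) undoes (b), the flow of $W^{n+1}$ across the interval of a task of level $n$ is the identity. Hence $b^{n+1}=b^n$ outside the closed set
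\[
\Sigma_n=\bigcup_{\text{tasks of level }n}(\text{interval})\times(\text{hull}).
\]
The time slices of $\Sigma_n$ have measure at most $2K^nL_n^3$, and $K<\lambda^3$. Therefore $b^n$ converges in $C_tL^p$. The limit $b$ has the stated bounds and equals $\sigma^0-h$ after $I$.

Define $\mu^n\in C_tL^p$ by moving the cargo according to the schedule, but replacing each task of level $n$ by linear interpolation in time between its initial and final cargo. Then $\mu^{n+1}=\mu^n$ outside $\Sigma_n$, and
\[
\|\mu^0\|_{L^p}\le Mr^{3/p-3},\qquad \|\mu^{n+1}-\mu^n\|_{L^p}^p\le CK^nM_n^pr_n^{3-3p}.
\]
By \eqref{eq:ratios}, $\mu^n$ converges in $C_tL^p$ to a function $\mu$ with the stated properties. Put $\sigma=b+\mu$.

Outside $\Sigma_n$ we have $(\sigma,W)=(b^n+\mu^n,W^n)$. There this pair is smooth away from the faces of finitely many moving cubes and the image of the singular set of $\sigma^0-h$ under a smooth flow. Letting $n\to\infty$ shows that $(\sigma,W)$ is almost regular.

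\proofstep{Step 2: The continuity equation}
On the support of a block of level $j$, the cargo has mass at most $M_j$ and $b\le\bar\sigma$. Thus
\[
\int\sigma|W_j|^k\le CK^j(M_j+\bar\sigma r_j^3)v_j^k\qquad(k=1,2).
\]
By \eqref{eq:ratios}, the series for $\sigma W$ and $\sigma W\otimes W$ converge in $C_tL^1$, and $\cP,\cE$ satisfy \eqref{eq:transfer}.

The pair $(b^n+\mu^n,W^n)$ has momentum $\sigma W^n$. It solves the continuity equation except for the interpolations. There are $(3\lambda^3)^n$ of these, and each moves mass at most $M_n$ over distance at most $L_n$. The error against a test function $\varphi$ is therefore at most $3^nML_n\|\nabla\varphi\|_\infty$, which tends to zero. Hence $(\sigma,W)$ solves the continuity equation.

\proofstep{Step 3: The force}
It follows that $g=\sum_jg_j$ in distributions, where
\[
g_j=(b+\mu)(\partial_tW_j+W_j\cdot\nabla W_j)\in C_tL^1 .
\]
The part containing $b$ has $L^1$ norm at most $C\bar\sigma K^jv_j^2r_j^2$, by \eqref{eq:block} and $r_j\le L_j$. The part containing $\mu$ equals $\mu\ddot z$ on each loaded cube in flight and vanishes elsewhere. For $j=0$ its $L^1$ norm is at most $CMv^2/L$.

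For $j\ge1$, the loaded cubes in flight come in pairs, from tasks that are reflections of each other. The two cubes of a pair have opposite accelerations and lie in a set of diameter at most $L_{j-1}$. Their masses are integrals of $h$ over two subcubes of $A$ of generation $j+1$ inside one subcube of generation $j-1$. So the masses differ by at most $CM_j\lambda^{-j}$. The action of the pair on $\varphi$ is thus at most $CM_j\lambda^{-\alpha j}|\ddot z|\,\|\varphi\|_{C^\alpha}$. Altogether,
\[
\|g_j\|_\cY\le C\frac{Mv^2}L\bigl(K\Theta^2\lambda^{-2-\alpha}\bigr)^j+C\bar\sigma r^2v^2\bigl(K\Theta^2\lambda^{-2\beta}\bigr)^j .
\]
The series converges in $C_t\cY$, which completes \eqref{eq:transfer}.

\proofstep{Step 4: The barycenter}
Let $A,A'$ be concentric, and consider the pieces $\pm i$ of the task of level zero. At any time, all pairs but at most one lie in two symmetric cubes of diameter at most $L/\lambda$, whose centers are within $L/2$ of $y_A$. Such a pair contributes at most $\lambda^{-3}|A|L(\lambda^{-1}\sup h+\osc_Ah)$ to \eqref{eq:barycenter}. There are $\lambda^3/2$ pairs, and the exceptional one contributes at most $\lambda^{-3}|A|L\sup h$. This proves \eqref{eq:barycenter} and Proposition~\ref{prop:transfer}.\qed

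\section{Rings and the moment correction}\label{sec:devices}

In this section $I\times U$ is a chart and $I'\subset I$ is a compact interval.

\subsection{Particles on a circle}

\begin{lem}[Rings]\label{lem:ring}
Let $\gamma(\phi)=y+R(k'\cos\phi+k''\sin\phi)$ be a circle, with $k',k''$ orthonormal, and let $V\Subset U$ be an open neighborhood of it. Put $c=\inf_V\sigma_0$. Given $m\in\NN$ and $\eps>0$, there is $\eps_0>0$ with the following property. Let $M,r>0$ satisfy $r+Mr^{3/p-3}\le\eps_0$. Let $\phi\in C^2(\RR)$ take values in $2\pi\ZZ$ outside $I'$, and put $z_l(t)=\gamma(\phi(t)+2\pi l/m)$ for $1\le l\le m$. Then there is a closed motion, equal to $(\sigma_0,0)$ outside $V$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|\sigma-\sigma_0\|_{C_tL^p}\le\eps$, and $\sigma\ge c-\eps$ on $V$;
\item for $t\notin I'$, $\|W\|_\cV+\cP+\cE+\|g\|_\cY\le\eps$;
\item for $t\in I'$, $W=\sum_lW_r[z_l]$ with disjoint supports, and $\sigma=c+Mr^{-3}\sum_l\mathbf 1_{D(z_l,r)}$ near these supports.
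\end{enumerate}
\end{lem}

\begin{proof}
Use the frame $k',k'',k=k'\times k''$. We prepare the ring in two stages, each of duration $\frac13\dist(I',\partial I)$, just before $I'$.

First we make the density constant near the circle. Tile the slab of thickness $\ell$ centered on its plane by cubes of side $\ell$. Keep the $O(1/\ell)$ cubes that meet the $\ell/2$-neighborhood of the circle. One after another, transfer $h=\sigma_0-c$ from each of them to its translate by $\ell k$. Proposition~\ref{prop:transfer} applies with side $\ell$, diameter $3\ell$, mass $O(\ell^3)$ and speed $O(1)$. Thus $\sigma\ge c$ on $V$, $\|\sigma-\sigma_0\|_{L^p}=O(\ell^{2/p})$, and the quantities in (b) are $O(\ell^{3/2-s})$.

Next we create the particles. Let $z_l^0=\gamma(2\pi l/m)$. Transfer the constant $h=M\ell^{-3}$ from $D(z_l^0-2\ell k,\ell)$ to $D(z_l^0,r)$. For small $\ell$ the hulls are disjoint subsets of $V$, and on them $b\ge c-M\ell^{-3}$ and $\|b-\sigma_0\|_{L^p}=O(\ell^{3/p})$. Fix $\ell$ small. Since $M\le\eps_0$, all bounds in \eqref{eq:transfer} for this stage tend to zero with $\eps_0$.

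In the $\ell/2$-neighborhood of the circle the density is now $c+Mr^{-3}\sum_l\mathbf 1_{D(z_l^0,r)}$. For small $r$, the formulas in (c) define a motion on $I'$ that starts and ends at this density. After $I'$ we run the preparation in reverse.
\end{proof}

\subsection{The moment correction}

\begin{lem}[Small moments]\label{lem:small}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $\xi\in C^2(\RR;\RR^3)$ and $\zeta\in C^1(\RR;\RR^3)$ vanish outside $I'$, with $\|\xi\|_{C^1}+\|\zeta\|_{C^0}\le\eta$. Then there is a closed motion with moments $(\xi,\zeta)$, size at most $\eps$, $\sigma\ge\sigma_0-\eps$ and $\cP+\cE\le\eps$. If $\|\xi\|_{C^2}+\|\zeta\|_{C^1}\le\eta$, it also satisfies $\|f\|_{C_t\cY}\le\eps$.
\end{lem}

\begin{proof}
Fix $y_*\in U$, and put $\delta=\frac12\min\{\eps,\sigma_0(y_*)\}$ and $c=\sigma_0(y_*)-\delta$. For $n\ge0$ set
\[
\ell_n=2^{-n}\ell_0,\qquad y_n=y_*+4\ell_n\bfe_1,\qquad A_n=D(y_n,\ell_n).
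\]
These cubes are disjoint. Let $I_0=I'$, and obtain $I_{n+1}$ by extending $I_n$ by $\ell_n$ at both ends. For small $\ell_0$, all sets $I_{n+1}\times A_n$ lie in a compact subset of $I\times U$, and $\delta/2\le\sigma_0-c\le2\delta$ on $A_n$. Constants below do not depend on $n$ or $\ell_0$.

Given moments $(\xi,\zeta)$, write $\hat\zeta=\zeta-X_t(y_*)\times\xi'$. This is the angular momentum about the point $X_t(y_*)$. Suppose that a closed motion takes place in $\overline{A_n}$ and satisfies
\begin{equation}\label{eq:device}
\|\sigma-\sigma_0\|_{L^1}+\cP+\cE\le C\ell_n^3,\qquad \|g\|_\cY\le C\ell_n^2 .
\end{equation}
By \eqref{eq:moments} and \eqref{eq:crude}, its moments belong to $C^2\times C^1$ and satisfy
\begin{equation}\label{eq:device-moments}
|\xi'|\le C\ell_n^3,\qquad |\hat\zeta|\le C\ell_n^4,\qquad |\xi''|+|\hat\zeta'|\le C\ell_n^2 .
\end{equation}

\proofstep{Step 1: Building the weights}
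In the interval of length $\ell_n$ before $I_n$, transfer $h=\sigma_0-c$ from $A_n$ to $D(y_n,\ell_n/10)$. Reverse this transfer just after $I_n$. By Proposition~\ref{prop:transfer} this closed motion satisfies \eqref{eq:device} and has size at most $C(\ell_n^{3/p}+\ell_n^{3/2-s})$. Denote its moments by $(\xi_n,\zeta_n)$. They vanish outside $I_{n+1}$.

Here $b\equiv c$ on $A_n$, so $\sigma\ge c\ge\sigma_0-\eps$ there and $\xi_n=\int X_t\,(\mu-h)\dd y$. Expand $X_t$ at $y_n$, and apply \eqref{eq:barycenter} at time $t$ and at the initial time. As $\lambda\ge10^6$, for small $\ell_0$ we obtain
\begin{equation}\label{eq:idle}
|\xi_n|\le10\lambda^{-1}\delta\ell_n^4+C\ell_n^5\le10^{-4}\delta\ell_n^4 .
\end{equation}

\proofstep{Step 2: Producing prescribed moments}
Put $(\xi^*_0,\zeta^*_0)=(\xi,\zeta)$, and $(\xi_n^*,\zeta_n^*)=-(\xi_{n-1},\zeta_{n-1})$ for $n\ge1$. Take $\eta=10^{-4}\delta\ell_0^4$, and assume for now that $\|\xi\|_{C^2}+\|\zeta\|_{C^1}\le\eta$. Then $(\xi_n^*,\zeta_n^*)$ vanishes outside $I_n$, satisfies \eqref{eq:device-moments}, and $|\xi_n^*|\le16\cdot10^{-4}\delta\ell_n^4$. We modify the $n$th motion during $I_n$ so that its moments become $(\xi_n+\xi_n^*,\zeta_n+\zeta_n^*)$.

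During $I_n$ the density in $A_n$ is $c+h'$. The weight $h'$ is bounded, is supported in $D(y_n,\ell_n/10)$, and has mass $m_n\ge\delta\ell_n^3/2$. Solve
\[
\int\bigl[X_t(y+z)-X_t(y)\bigr]h'(y)\dd y=\xi_n^*(t)
\]
for $z=z(t)$. The $z$-derivative of the left side is within $m_n/100$ of $m_n\Id$. By the contraction principle there is a unique solution with $|z|\le\ell_n/100$. It is of class $C^2$ and vanishes outside $I_n$. Differentiating the equation gives $|\dot z|\le C$ and $|\ddot z|\le C/\ell_n$. Move the weight by the field $W_{\ell_n/10}[y_n+z]$. By \eqref{eq:block} the bounds \eqref{eq:device} still hold, and the first moment now has the required value.

Let $\zeta^\flat$ be the angular momentum that is still missing. Since the first moments agree, it can be computed about $X_t(y_*)$. So \eqref{eq:device-moments} gives $|\zeta^\flat|\le C\ell_n^4$ and $|(\zeta^\flat)'|\le C\ell_n^2$, and $\zeta^\flat$ vanishes outside $I_n$. Let $\psi_n$ be a standard bump of integral one in the ball of radius $\ell_n/10$ about $y_n+\ell_n\bfe_2/3$. In this ball $\sigma=c$ and $W=0$ during $I_n$. Add to $W$ the field $\curl(\psi_n\,\omega(t))$, where $\omega(t)\in\RR^3$. The density does not change. The image of this field under \eqref{eq:push} is $\curl[(\psi_n\nabla X^{-T}\omega)\circ X^{-1}]$. Since $\int x\times\curl F=2\int F$, it adds the angular momentum
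\[
2c\Bigl(\int\psi_n\nabla X^{-T}\dd y\Bigr)\omega(t).
\]
Choose $\omega$ so that this equals $\zeta^\flat$. The added field has $j$th spatial derivatives at most $C_j\ell_n^{-j}$ and time derivative at most $C\ell_n^{-2}$. Hence the modified motion has size at most $C(\ell_n^{3/p}+\ell_n^{3/2-s})$, $\cP+\cE\le C\ell_n^3$ and $\|g\|_\cY\le C\ell_n$.

\proofstep{Step 3: Summation}
Perform all these motions simultaneously. The series converge in the required norms and are locally finite away from $y_*$, so the result is a closed motion. Its moments telescope to $(\xi,\zeta)$. The bounds follow for small $\ell_0$, using \eqref{eq:crude}. Smallness of $\xi''$ and $\zeta'$ was used only to bound $g$ for $n=0$, so the other conclusions hold without it.
\end{proof}

\section{One step of the iteration}\label{sec:step}

Let $\Lambda$ be the set of the six vectors $(\bfe_i\pm\bfe_j)/\sqrt2$, $i<j$. The matrices $k\otimes k$, $k\in\Lambda$, form a basis of the symmetric matrices, and their sum is $2\Id$. Applying the isomorphism $S\mapsto(\operatorname{tr}S)\Id-S$, we find linear forms $\Gamma_k$ with
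\begin{equation}\label{eq:geometric}
S=\sum_{k\in\Lambda}\Gamma_k(S)(\Id-k\otimes k),\qquad \Gamma_k(\Id)=\tfrac14 .
\end{equation}
We fix $c_0$ so small that $\frac18\le\Gamma_k(F^{-1}SF^{-T})\le1$ whenever $|F-\Id|\le c_0$ and $|S-\Id|\le c_0$.

\subsection{Decomposition of the stress}

\begin{lem}[Disjoint charts]\label{lem:charts}
Let $(\rho,u,\Pi,T)$ be an approximate solution with $\Supp T\Subset Q_1\subset Q$, and let $\eps>0$. There are finitely many charts with disjoint tubes in $Q_1$, and smooth symmetric fields $T_i$ compactly supported in these tubes, such that $\|T-\sum_iT_i\|_{C_tL^1}\le\eps$.
\end{lem}

\begin{proof}
Let $(\rho,u)$ be regular on $G$, with slices of full measure. For each $t$, approximate $T(t)$ in $L^1$ by a smooth symmetric field with compact support in the slice of $G\cap Q_1$. The same field works for nearby times. A partition of unity in time gives $T'\in C_c^\infty(G\cap Q_1)$ with $\|T-T'\|_{C_tL^1}\le\eps/2$.

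Divide $\TT^3$ into $N=\ell^{-3}$ cubes of side $\ell$. Over the $n$th cube, cut the time axis at the points $\tau(n/N+\ZZ)$. For small $\ell$ and $\tau$, the boxes that meet $\Supp T'$ lie in a fixed compact subset of $G\cap Q_1$. In each such box choose a compactly supported cutoff $0\le\chi_i\le1$ that vanishes within $\ell^2/2$ of the lateral faces. Require $\chi_i=1$ at points that are at least $\ell^2$ from the lateral faces and at least $\tau/(3N)$ from the time ends. At any time, at most one cube is within $\tau/(3N)$ of a cut. Thus $T_i=\chi_iT'$ satisfy $\|T'-\sum_iT_i\|_{C_tL^1}\le C\ell\|T'\|_\infty$, which is at most $\eps/2$ for small $\ell$.

Now take $\tau\ll\ell^2$. In each box, start the flow of $u$ at the middle time from the concentric cube of side $\ell-\ell^2/2$. This gives a chart whose tube lies in the box and contains $\Supp\chi_i$.
\end{proof}

\subsection{Cancellation in one chart}

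\begin{lem}[Cancellation]\label{lem:cancel}
Let $T$ be smooth, symmetric and compactly supported in the tube of a chart $I\times U$, and let $\eps>0$. There are a function $\pi\in C_tC^1$ compactly supported in the tube, and a closed motion with zero moments and size at most $\eps$, such that
\begin{gather*}
\sigma\ge\sigma_0-\eps,\qquad \cP\le\eps,\qquad \|f-\D(\pi\Id-T)\|_{C_t\cY}\le\eps,\\
\cE(t)+\|\pi(t)\|_{L^1}\le C_0\|T(t)\|_{L^1}+\eps .
\end{gather*}
\end{lem}

\begin{proof}
Choose a compact interval $I'$ and an open interval $I''$ with $I'\subset I''\Subset I$, a cube $U'\Subset U$, and a cutoff $0\le\chi\le1$ compactly supported in $I'\times U'$ and equal to one on $\Supp(T\circ X)$. It suffices to construct, for every $\eps$, a closed motion in $I''\times U'$ with all the stated properties except the vanishing of the moments. Indeed, by \eqref{eq:moments} its moments are then $O(\eps)$ in $C^2\times C^1$. Lemma~\ref{lem:small}, applied in a fixed cube in $U\setminus U'$, removes them at a cost that tends to zero with $\eps$. Below, test fields satisfy $\|\varphi\|_{C^\alpha}\le1$.

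\proofstep{Step 1: Coefficients}
For small $\eps_1>0$ put
\[
\varpi=c_0^{-1}(\eps_1^2+|T\circ X|^2)^{1/2},\qquad \pi\circ X=\chi^2\varpi,\qquad
a_k=\chi\Bigl[\varpi\,\Gamma_k\Bigl(\nabla X^{-1}\bigl(\Id-\tfrac{T\circ X}\varpi\bigr)\nabla X^{-T}\Bigr)\Bigr]^{1/2}.
\]
The functions $a_k\ge0$ are $C^1$ in $t$ and smooth in $y$. By \eqref{eq:geometric}, $S=\pi\Id-T$ satisfies
\[
S\circ X=\nabla X\Bigl[\sum_ka_k^2(\Id-k\otimes k)\Bigr]\nabla X^T,\qquad
\|\pi(t)\|_{L^1}+\sum_k\int a_k^2\dd y\le C_0(\|T(t)\|_{L^1}+\eps_1).
\]

\proofstep{Step 2: Approximation by circles}
Let $\gamma_k(\phi)$ be the circle of radius $R$ about the origin in $k^\perp$, and let $Z_k(t,y,\phi)=X_t(y+\gamma_k(\phi))$. Write $\langle\cdot\rangle_\phi$ for the mean over the angle. Define $S_R$ by
\[
S_R\circ X=\nabla X\Bigl[\sum_k\frac2{R^2}\bigl\langle a_k^2(t,y-\gamma_k)\,\gamma_k'\otimes\gamma_k'\bigr\rangle_\phi\Bigr]\nabla X^T .
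\]
Since $2R^{-2}\langle\gamma_k'\otimes\gamma_k'\rangle_\phi=\Id-k\otimes k$, we have $S_R\to S$ in $C_tC^1$ as $R\to0$. Fix $R$ so small that $\|\D(S_R-S)\|_\cY\le\eps/4$ and $\sigma_0$ oscillates by at most $\eps/2$ on balls of radius $2R$. Require also that such balls centered in $\Supp\chi(t)$ lie in $U'$. Translating $y$ and integrating by parts in $\phi$, we get
\[
\langle\D S_R,\varphi\rangle=\sum_k\frac2{R^2}\int a_k^2(t,y)\,\bigl\langle\partial_\phi^2Z_k\cdot\varphi(Z_k)\bigr\rangle_\phi\dd y .
\]
The integrand is bounded in $C^\alpha$ as a function of $(y,\phi)$. For each $k$, pick one point $y$ in each cell of a grid of mesh $d$. For any $m\in\NN$ and any angles $\phi_{k,y}$, the Riemann sum
\begin{equation}\label{eq:riemann}
\sum_{k,y}\frac{2d^3a_k^2(t,y)}{mR^2}\sum_{l=1}^m\bigl(\partial_\phi^2Z_k\cdot\varphi(Z_k)\bigr)\Bigl(t,y,\phi_{k,y}+\frac{2\pi l}m\Bigr)
\end{equation}
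differs from $\langle\D S_R,\varphi\rangle$ by at most $C_R(d^\alpha+m^{-\alpha})$. Fix $d$ and $m$ so that this is at most $\eps/4$, and so that $\sum_{k,y}d^3a_k^2(t,y)\le\sum_k\int a_k^2\dd y+\eps_1$.

The set of $y$ for which $y+\gamma_k$ meets a given circle is null. Choosing the points successively, we make all the circles $y+\gamma_k$ disjoint. Discard those with $a_k(\cdot,y)\equiv0$. Give the others disjoint neighborhoods $V\Subset B(y,2R)$.

\proofstep{Step 3: Particles}
Fix one circle and write $a(t)=a_k(t,y)$. Let $\omega\to\infty$ through values with $\omega\int a\in2\pi\ZZ$, and put
\[
\phi(t)=\omega\int_{-\infty}^ta,\qquad M=\frac{2d^3}{mR^2\omega^2},\qquad r=\omega^{-\theta},\qquad
\frac2{3-2s}<\theta<\frac2{3-3/p}.
\]
Such a $\theta$ exists because $p<3/(2s)$. Since $2+\alpha>3-2s$,
\begin{equation}\label{eq:limits}
Mr^{3/p-3}\to0,\qquad \omega r^{3/2-s}\to0,\qquad \omega^2r^{2+\alpha}\to0 .
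\end{equation}
Apply Lemma~\ref{lem:ring} in $I''\times U'$ with a small parameter $\eps_2$. For $t\in I'$, \eqref{eq:block} and \eqref{eq:limits} give, uniformly,
\[
\|W\|_\cV+\cP\to0,\qquad \cE=mMR^2\omega^2a^2+O(\omega^2r^3)=2d^3a^2+o(1).
\]
At these times,
\[
g=Mr^{-3}\sum_l\mathbf 1_{D(z_l,r)}\ddot z_l+c\sum_l(\partial_t+W_r[z_l]\cdot\nabla)W_r[z_l].
\]
Each term of the second sum has zero mean and $L^1$ norm $O(\omega^2r^2)$. By \eqref{eq:meanzero} and \eqref{eq:limits} it tends to zero in $\cY$. Moreover
\[
\dot z_l=\omega a\gamma_k',\qquad \ddot z_l=\omega^2a^2\gamma_k''+O(\omega),\qquad
\partial_\phi^2Z_k=\nabla X\gamma_k''+\nabla^2X[\gamma_k',\gamma_k'].
\]
Insert these into \eqref{eq:force}, and replace averages over $D(z_l,r)$ by values at $z_l$, at a cost $O(r^\alpha)$. Then $\langle f,\varphi\rangle$ equals the $(k,y)$ term of \eqref{eq:riemann}, with $\phi_{k,y}=\phi(t)$, up to $O(\eps_2)+o(1)$. For $t\notin I'$ that term vanishes, and $\|f\|_\cY=O(\eps_2)$ by \eqref{eq:crude}.

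Perform the motions for all the circles simultaneously. There are finitely many, so the conclusions hold when $\eps_1$ and $\eps_2$ are small and each $\omega$ is large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

\begin{proof}
Choose cylinders with $\Supp T\Subset Q_1\Subset Q_2\Subset Q'$. Apply Lemma~\ref{lem:charts} with a small $\eps_1$. Then apply Lemma~\ref{lem:cancel} to each $T_i$ with a much smaller $\eps_2$, obtaining $\pi_i$ and forces $f_i$. Define $(\rho^+,u^+)$ by \eqref{eq:push} in each tube. The remainder
\[
\sum_i\bigl(f_i-\D(\pi_i\Id-T_i)\bigr)
\]
annihilates rigid fields and is $O(\eps_2)$ in $C_t\cY$. By Lemma~\ref{lem:antidiv} it equals $\D T_c$, with $T_c$ supported in $\overline{Q_2}$ and $\|T_c\|_{C_tL^1}=O(\eps_2)$. With $w=u^+-u$, set
\[
\Pi^+=\Pi-\sum_i\pi_i,\qquad T^+=T-\sum_iT_i-(\nabla w+\nabla w^T)+T_c .
\]
Then \eqref{eq:approx} holds, $(\rho^+,u^+)$ is $O(\eps_2)$-close to $(\rho,u)$, and $\|T^+\|_{C_tL^1}\le\eps_1+O(\eps_2)$. In particular $\rho^+$ is bounded away from zero for small $\eps_2$. Since the tubes are disjoint, $\sum_i\|T_i(t)\|_{L^1}\le\|T(t)\|_{L^1}+\eps_1$. Now \eqref{eq:step} follows from \eqref{eq:crude} and Lemma~\ref{lem:cancel}.
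\end{proof}

\section{The initial approximate solution}\label{sec:initial}

When $p<p_1(s)$, the target need not solve the continuity equation. We follow it by many fast transfers and then correct the moments. In this range we can fix $\theta$ with
\[
\frac1{3/2-s}<\theta<\frac1{3-3/p}.
\]
For $r=M^\theta$ and $M\to0$ we then have
\begin{equation}\label{eq:limits2}
Mr^{3/p-3}\to0,\qquad M^{-1}r^{3/2-s}\to0,\qquad M^{-1}r^3\to0 .
\end{equation}

\subsection{Derivatives as finite differences}

The next lemma rests on a formula of Meisters~\cite{Mei71}, whose short proof we include.

\begin{lem}[Differences]\label{lem:differences}
Let $\ell>0$, and let $\Lambda_\ell$ consist of the six vectors $\ell\bfe_i$ and $\sqrt2\ell\bfe_i$. For every smooth vector field $F(t,y)$ there are smooth functions $F_d$, supported within distance $C_0\ell$ of $\Supp F$, such that
\[
\D F(t,y)=\sum_{d\in\Lambda_\ell}\bigl(F_d(t,y-d)-F_d(t,y)\bigr).
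\]
\end{lem}

\begin{proof}
It suffices to find compactly supported distributions $E_1,E_2$ on $\RR$ with
\[
\delta_0'=(\delta_1-\delta_0)*E_1+(\delta_{\sqrt2}-\delta_0)*E_2 ,
\]
where $\delta_a$ is the Dirac mass at $a$. One then rescales by $\ell$ and convolves with the $i$th component of $F$ in the variable $y_i$. Since $\dist(j\sqrt2,\ZZ)\ge c/|j|$ for integers $j\ne0$, Fourier series give a periodic distribution $E$ with $(\delta_{\sqrt2}-\delta_0)*E=\sum_{j\in\ZZ}\delta_j'$. Put $E_2=\chi E$, where $\chi\in C_c^\infty(\RR)$ and $\sum_j\chi(\cdot-j)=1$. The integer translates of $E_0=\delta_0'-(\delta_{\sqrt2}-\delta_0)*E_2$ sum to zero. Hence $E_1=-\sum_{j\ge0}\delta_j*E_0=\sum_{j<0}\delta_j*E_0$ has compact support, and $(\delta_1-\delta_0)*E_1=E_0$.
\end{proof}

\subsection{Large moments}

\begin{lem}[Large moments]\label{lem:large}
Let $p<p_1(s)$, let $O\Subset B$ be a ball, let $J'\Subset J$, and let $C_1\ge1$ and $\eps>0$. There is $\eta>0$ with the following property. If $(\xi,\zeta)\in C^2\times C^1$ vanishes outside $J'$ and
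\[
|\xi|\le\eta,\qquad |\xi'|+|\zeta|\le C_1,
\]
then there are finitely many closed motions, in charts for $(\bar\rho,\bar u)$ with disjoint tubes in $J\times O$, whose moments add up to $(\xi,\zeta)$. The perturbed pair is $\eps$-close to $(\bar\rho,\bar u)$.
\end{lem}

\begin{proof}
Fix four cubes with disjoint closures in $O$, and an interval $J''$ with $J'\Subset J''\Subset J$. On a short time interval $I$, the flow of $\bar u$ started from one of these cubes is a chart with $\|X_t-\mathrm{id}\|_{C^2}\le C|I|$.

\proofstep{Step 1: Reduction to approximate moments}
Cover $\overline{J''}$ by short intervals such that only consecutive ones overlap, and use the first two cubes alternately. By a partition of unity in time and Lemma~\ref{lem:small}, there is $\eta_1>0$ such that all moments supported in $J''$ with $|\xi'|+|\zeta|\le\eta_1$ are realized exactly by a pair that is $\eps/2$-close to $(\bar\rho,\bar u)$.

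Cover $\overline{J'}$ in the same way, with the other two cubes and with intervals in $J''$ so short that $\|X_t-\mathrm{id}\|_{C^2}\le\eta_2$. Multiply $(\xi,\zeta)$ by a subordinate partition of unity. For small $\eta$, each piece satisfies $|\xi|\le\eta$ and $|\xi'|+|\zeta|\le2C_1$. It suffices to realize one piece, supported in a compact interval $I'\subset I$, with an error at most $\eta_1/2$ in $|\xi'|+|\zeta|$, arbitrarily small size, and $\sigma\ge\sigma_0-\eps/2$.

\proofstep{Step 2: Six rings}
Choose six circles of a small radius $R$ in the cube, with disjoint neighborhoods on which $\osc\sigma_0\le\eps/4$. Apply Lemma~\ref{lem:ring} to each, with a small parameter $\eps_1$, mass $M$ and $r=M^\theta$. The first three circles $\gamma_i$ have $\gamma_i'(0)=R\bfe_i$ and carry one particle each, with phase $\phi_i=\xi_i/(MR)$. The other three have $k'\times k''=\bfe_i$ and carry two particles each. Their phases $\tilde\phi_i$ start at zero and satisfy
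\[
\tilde\phi_i'=\frac{\zeta_i^\sharp}{2MR^2}+c_i\psi,\qquad \zeta^\sharp=\zeta-\sum_{j=1}^3\xi_j'\,\gamma_j(0)\times\bfe_j .
\]
Here $\psi\in C_c^\infty(I')$ is fixed with $\int\psi=1$, and $c_i\in[0,2\pi)$ makes the total angle a multiple of $2\pi$. All speeds are $O(1/M)$. By \eqref{eq:block} and \eqref{eq:limits2}, the size is $O(\eps_1)+o(1)$ as $M\to0$.

Summing over the nine particles $z$, we have
\[
\sum M\dot z=\xi'+O(\eta/M),\qquad \sum Mz\times\dot z=\zeta+O(M+\eta/M).
\]
By \eqref{eq:push} and Lemma~\ref{lem:ring}, the linear and angular momentum of the perturbation are
\[
\sum M\nabla X(z)\dot z\qquad\text{and}\qquad \sum MX(z)\times\nabla X(z)\dot z,
\]
up to $O(\eps_1+r+r^3/M)$. These sums differ from the preceding ones by $\sum M\Phi(z)\dot z$, where $\|\Phi\|_{C^1}\le C_0\eta_2$. A single particle has $M|\dot z|\le2C_1$. The two particles of a pair have opposite velocities, so together they contribute at most $C_0\eta_2MR^2|\tilde\phi_i'|$. For small $M$, this difference is therefore at most $C_0C_1\eta_2$. We choose $\eta_2$, $R$, $\eps_1$, $M$ and $\eta$ small, in this order.
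\end{proof}

\subsection{Proof of Proposition~\ref{prop:initial}}

\begin{proof}
It suffices to find an almost regular pair $(\rho,u)$ in the class \eqref{eq:class}, with $\D u=0$ and $u\in C_t\cV$, that has the following properties. It is $\eps$-close to the target, solves the continuity equation, and equals $(\bar\rho,\bar u)$ outside a compact subset of $Q$. Relative to $(\bar\rho,\bar u)$, it has zero moments and force $f\in C_t\cY$. Indeed, Lemma~\ref{lem:antidiv} then gives $f=\D S$, and we take $\Pi=\bar\Pi$ and $T=S-\nabla(u-\bar u)-\nabla(u-\bar u)^T$. If \eqref{eq:cond2} holds, the target itself is such a pair. So assume $p<p_1(s)$ and $\eps<\min\rho_*$.

\proofstep{Step 1: Following the target}
Choose a cylinder $Q'=J'\times B'\Subset Q$ that contains the support of $(\rho_*-\bar\rho,u_*-\bar u)$. The function $\partial_t\rho_*+\D(\rho_*u_*)$ belongs to $C_c^\infty(Q')$ and has zero spatial mean by \eqref{eq:cond1}. It therefore equals $\D F_*$ with $F_*\in C_c^\infty(Q')$, for instance by Bogovskii's formula. Let $X$ be the flow of $u_*$ on $\TT^3$, and $\sigma_*=\rho_*\circ X$. Then $\partial_t\sigma_*=\D F$, where $F=\nabla X^{-1}(F_*\circ X)$.

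Apply Lemma~\ref{lem:differences} with $1/\ell\in\NN$. For a large integer $N$ put $t_n=n/N$ and $F_{d,n}=\int_{t_n}^{t_{n+1}}F_d\dd t$. Then $\|F_{d,n}\|_{C^1}\le C_2/N$, with $C_2$ depending on $\ell$ but not on $N$.

Start from $\sigma_*(0)$. During $[t_n,t_{n+1}]$, go through all $d\in\Lambda_\ell$ and all cubes $A$ of the grid of mesh $\ell$ on which $F_{d,n}\not\equiv0$. Transfer $F_{d,n}+C_2/N$ from $A$ to $A+d$, and then transfer the constant $C_2/N$ from $A+d$ to $A$. Each transfer is given time $\ell^3/(12N)$, with $L=4\ell$ and $r=N^{-\theta}$. The net change over the time step is
\[
\sum_d\bigl(F_{d,n}(\cdot-d)-F_{d,n}\bigr)=\sigma_*(t_{n+1})-\sigma_*(t_n).
\]
Thus $\sigma(t_n)=\sigma_*(t_n)$ for all $n$. Between transfers $|\sigma-\sigma_*|\le C_\ell/N$, so the hypotheses of Proposition~\ref{prop:transfer} hold for large $N$, with $M\le C_\ell/N$ and $v\le C_\ell N$. During a transfer, $|b-\sigma_*|\le C\ell+C_\ell/N$, with $C$ independent of $\ell$. By \eqref{eq:transfer} and \eqref{eq:limits2}, $\|\mu\|_{L^p}+\|W\|_\cV\to0$ uniformly as $N\to\infty$, and $\cP\le C_\ell$.

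Define $(\rho^+,u^+)$ by \eqref{eq:push} with $u=u_*$, and use the last part of Lemma~\ref{lem:change}. Fix $\ell$ small. For all large $N$, this pair is $\eps/2$-close to the target and equals $(\bar\rho,\bar u)$ outside a compact subset of $Q'$. It has all the required properties except for the moments.

\proofstep{Step 2: The moments}
Let $(\xi,\zeta)\in C^2\times C^1$ be its moments relative to $(\bar\rho,\bar u)$. The bound on $\cP$ gives $|\xi'|+|\zeta|\le C_1$, with $C_1$ independent of $N$. By \eqref{eq:cond1}, $\xi(t_n)=0$ for all $n$, so $|\xi|\le C_1/N$. For large $N$, Lemma~\ref{lem:large} applies to $-(\xi,\zeta)$ with $\eps/2$ in a ball $O\Subset B\setminus\overline{B'}$. Adding this perturbation gives the required pair.
\end{proof}

\section{Uniqueness}\label{sec:unique}

We use two classical results. First, a divergence-free field $u\in L^1_tW^{1,1}$ has a flow $X_t$ that preserves Lebesgue measure and consists of integral curves of $u$. Bounded solutions of the continuity equation are renormalized, and hence conserve the $L^2$ norm \cite{DL89}. Second, let $0\le\rho\in C_tL^1$ solve the continuity equation, with $\iint\rho|u|^2<\infty$. Then there is a finite measure $\mathbb P$ on absolutely continuous integral curves $\gamma$ of $u$ such that $\gamma(t)$ has law $\rho(t)\dd x$ for every $t$. This is the superposition principle \cite[Theorem~8.2.1]{AGS08}, used on the torus as in \cite{BCDL21}.

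\subsection{The continuity equation}

\begin{prop}[The density follows the flow]\label{prop:lagrangian}
Let $1\le s<3/2$ and $p=1/s+1/3$. Let $u\in C_tH^s$ be divergence-free, and let $0\le\rho\in C_tL^p$ solve the continuity equation, with $\rho(0)\in L^\infty$ and $\sup_t\int\rho|u|^2<\infty$. Then $\rho(t)\dd x$ is the image of $\rho(0)\dd x$ under $X_t$.
\end{prop}

\begin{proof}
Put $\tilde\gamma(t)=X_t(\gamma(0))$ and $d_t=\dist(\gamma(t),\tilde\gamma(t))$. We must show that $d\equiv0$ for $\mathbb P$-almost every $\gamma$.

\proofstep{Step 1: Crossing one scale}
For dyadic $L\le1/16$ let $E_t=\{\gamma:L<d_t<2L\}$. Since $d_0=0$,
\begin{equation}\label{eq:crossing}
\mathbb P\Bigl\{\max_td_t\ge2L\Bigr\}\le\int_0^1\Phi_L(t)\dd t,\qquad
\Phi_L(t)=\frac1L\int_{E_t}|u(t,\gamma(t))-u(t,\tilde\gamma(t))|\dd\mathbb P .
\end{equation}
Fix $t$. Let $\mu$ and $\tilde\mu$ be the densities of the laws of $\gamma(t)$ and $\tilde\gamma(t)$ under the restriction of $\mathbb P$ to $E_t$. Then $\mu\le\rho(t)$ and $\tilde\mu\le\|\rho(0)\|_\infty$. The sets $E_t$ for different $L$ are disjoint, so $\mathbb P(E_t)\to0$ as $L\to0$. By dominated convergence,
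\begin{equation}\label{eq:vanish}
\|\mu\|_{L^p}+\|\tilde\mu\|_{L^2}\to0,
\end{equation}
and these norms are bounded uniformly in $t$ and $L$.

Divide $\TT^3$ into cubes $D$ of side $L$, and let $D^*$ be the concentric cube of side $5L$. If $\gamma\in E_t$ and $\gamma(t)\in D$, then $\tilde\gamma(t)\in D^*$. Therefore
\begin{equation}\label{eq:cubemass}
\int_D\mu\le\int_{D^*}\tilde\mu\le CL^3 .
\end{equation}

\proofstep{Step 2: Affine approximation}
Let $P_D$ be the $L^2(D^*)$ projection of $u$ onto affine fields, $v_D=u-P_D$, and $q=6/(3-2s)$. Let $N_D$ be $\|\nabla u\|_{L^2(D^*)}$ if $s=1$, and the Gagliardo seminorm of $\nabla u$ in $H^{s-1}(D^*)$ if $s>1$. Then $\sum_DN_D^2\le C\|u\|_{H^s}^2$. The Poincar\'e and Sobolev inequalities and scaling give
\begin{gather*}
\|v_D\|_{L^q(D^*)}\le CN_D,\qquad \|P_D\|_{L^\infty(D^*)}\le CL^{-3/2}\|u\|_{L^2(D^*)},\\
L^{-1}\|v_D\|_{L^2(D^*)}+\|\nabla P_D\|_{L^2(D^*)}\le C\|\nabla u\|_{L^2(D^*)} .
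\end{gather*}
For $x\in D$ and $|x-y|<2L$ we have $|u(x)-u(y)|\le|v_D(x)|+2L|\nabla P_D|+|v_D(y)|$. Integrate the last two terms against $\tilde\mu$ on $D^*$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:split}
\Phi_L(t)\le\frac1L\sum_D\int_D\mu|v_D|+C\|\tilde\mu\|_{L^2}\|\nabla u\|_{L^2}.
\end{equation}

\proofstep{Step 3: Use of the kinetic energy}
By \eqref{eq:cubemass} and the bound on $P_D$, we have $\int_D\mu|v_D|^2\le Ce_D$, where $e_D=\int_{D^*}(1+\rho)|u|^2$. Put $a=(p-1)/2$ and $b=(s-1)/(2s)$. Since $p=1/s+1/3$,
\[
\tfrac13+\tfrac12+a+b=1,\qquad \tfrac13+\tfrac p2+b=1,\qquad qa=\tfrac1s,\qquad qa+2b=1 .
\]
Thus $\mu|v_D|=\mu^{1/3}(\mu^p)^{1/2}(|v_D|^q)^a(\mu|v_D|^2)^b$. H\"older's inequality and \eqref{eq:cubemass} give
\[
\int_D\mu|v_D|\le CL\Bigl(\int_D\mu^p\Bigr)^{1/2}(N_D^2)^{1/(2s)}e_D^{\,b}.
\]
As $\frac12+\frac1{2s}+b=1$, H\"older's inequality for the sum over $D$ yields
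\[
\frac1L\sum_D\int_D\mu|v_D|\le C\|\mu\|_{L^p}^{p/2}\|u\|_{H^s}^{1/s}\Bigl(\int(1+\rho)|u|^2\Bigr)^b .
\]
By \eqref{eq:vanish} and \eqref{eq:split}, $\Phi_L$ is uniformly bounded and tends to zero at every time. Letting $L\to0$ in \eqref{eq:crossing} proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

\begin{proof}
After decreasing $s$ and $p$, we may assume $1\le s<3/2$ and $p=p_2(s)$. By Proposition~\ref{prop:lagrangian}, $\rho$ is bounded. Hence $\rho\in C_tL^q$ for every $q<\infty$. The difference $v=u-\bar u\in C_tH^1$ satisfies
\[
\partial_t(\rho v)+\D(\rho v\otimes u)+\nabla(\Pi-\bar\Pi)-\Delta v=F,\qquad
F=-\rho\,v\cdot\nabla\bar u-(\rho-\bar\rho)(\partial_t\bar u+\bar u\cdot\nabla\bar u).
\]
Here $F$ and $\rho v\otimes u$ belong to $C_tL^2$, and $\rho u\in C_tL^3$. With subscripts denoting values at times $t_1<t_2$,
\[
\rho_2|v_2|^2-\rho_1|v_1|^2=(\rho_2v_2-\rho_1v_1)\cdot(v_1+v_2)-(\rho_2-\rho_1)\,v_1\cdot v_2 .
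\]
On $[t_1,t_2]$, test the equation for $v$ with the divergence-free field $v_1+v_2\in H^1$, and the continuity equation with $v_1\cdot v_2\in W^{1,3/2}$. Both tests are independent of time and are justified by density. Divide by $t_2-t_1$ and let the two times merge. All integrands are continuous in time, and the transport terms cancel in the limit. We obtain
\[
\frac{\mathrm d}{\mathrm dt}\int\rho|v|^2=-2\int|\nabla v|^2+2\int F\cdot v .
\]
The integrals $\int\rho^2$ and $\int\bar\rho^2$ are constant. Testing the continuity equation with $\bar\rho$ therefore gives
\[
\frac{\mathrm d}{\mathrm dt}\int(\rho-\bar\rho)^2=-2\int(\rho-\bar\rho)\,v\cdot\nabla\bar\rho .
\]
Since $\rho$ is bounded away from zero, $Y=\int\bigl(\rho|v|^2+(\rho-\bar\rho)^2\bigr)$ satisfies $Y'\le CY$. As $Y(0)=0$, we conclude that $Y\equiv0$.
\end{proof}

\end{document}
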